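# The exact dimension-free complexity of McKean–Vlasov equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constant factors, how many coefficient evaluations are needed to solve a McKean–Vlasov SDE to root-mean-square error $\varepsilon$, uniformly in the dimension. For interaction kernels that are Lipschitz in space and $\frac12$-Hölder in time, the answer is $\varepsilon^{-2}\log^4(1/\varepsilon)$, for both strong and weak approximation. The best previous upper bound for general Lipschitz kernels was $\varepsilon^{-4-\delta}$. If the law enters only the drift, the answer is $\varepsilon^{-2}\log^2(1/\varepsilon)$. This is also the exact weak complexity for smooth kernels and for ordinary SDEs, so the logarithmic factor in Giles's multilevel Euler method cannot be removed. The algorithms are explicit, need no Lévy areas, and allow superlinear drift and nonlinear dependence on the law. The lower bounds hold for all adaptive randomized algorithms.

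## 1. Introduction

### 1.1 The problem

Consider McKean's equation in $\mathbb R^d$ on $[0,1]$, driven by an $m$-dimensional Brownian motion:
$$
dX_t=\int b(t,X_t,y)\,\mu_t(dy)\,dt+\int\sigma(t,X_t,y)\,\mu_t(dy)\,dW_t,\qquad X_0=\xi,\quad \mu_t=\mathrm{Law}(X_t).\tag{1}
$$
We write $|\cdot|$ for the Euclidean or Hilbert–Schmidt norm and $\|\cdot\|_p$ for the $L^p(\mathbb P)$ norm.

Let $\mathcal M$ be the class of all such equations, in all dimensions $d,m$, each paired with a 1-Lipschitz observable $f:\mathbb R^d\to\mathbb R$. We require $\mathbb E|\xi|^4\le1$ and, for $a\in\{b,\sigma\}$,
$$
|a(0,0,0)|\le1,\qquad |a(t,x,y)-a(t',x',y')|\le|t-t'|^{1/2}+|x-x'|+|y-y'|.
$$
We also consider three subclasses.

- $\mathcal M_{\rm drift}$: $\sigma$ does not depend on $y$.
- $\mathcal M_{\rm smooth}$: $b$ and $\sigma$ do not depend on $t$, and their derivatives are 1-Lipschitz in operator norm. Here an evaluation of $b$ or $\sigma$ also returns the derivative.
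- $\mathcal M_{\rm sde}$: neither $b$ nor $\sigma$ depends on $y$.

An *algorithm* knows $d$, $m$ and the law of $\xi$, and evaluates $b,\sigma,f$ at points of its choice. The evaluation points, the decision to stop and the output are arbitrary measurable functions of its own randomness and of the previous answers. Its *cost* is the expected number of evaluations.

In the *weak problem* the algorithm approximates $\mathbb Ef(X_1)$. In the *strong problem* it is also given $\xi$ and the whole path $W$, and it approximates $X_1$. Let $n_{\rm weak}(\varepsilon,\mathcal C)$ and $n_{\rm strong}(\varepsilon,\mathcal C)$ be the infimum of the worst-case cost over algorithms with root-mean-square error at most $\varepsilon$ throughout the class $\mathcal C$.

### 1.2 Previous results

Bao, Reisinger, Ren and Stockinger [1] constructed Milstein schemes of strong order one for particle systems with smooth coefficients and superlinear drift. Even with the optimal particle error $N^{-1/2}$, such a scheme uses $\varepsilon^{-2}$ particles and $\varepsilon^{-1}$ steps. For a pairwise kernel this means $\varepsilon^{-5}$ evaluations. The best complexity bounds I know are the following.

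- **Lipschitz kernels.** For constant $\sigma$, Hutzenthaler, Kruse and Nguyen [9] obtained $\varepsilon^{-2-\delta}$ for every $\delta>0$. For general $\sigma$, Neufeld, Nguyen and Schmocker [10] obtained $\varepsilon^{-4-\delta}$ and posed the problem of reaching $\varepsilon^{-2-\delta}$. Their October 2026 extension to jumps [11] does not improve the exponent.
- **Smooth kernels and observables.** Szpruch and Tse [15] proved $\varepsilon^{-3}$ for a fully discrete method, and $\varepsilon^{-2}\log^2(1/\varepsilon)$ when time discretization is ignored. Haji-Ali and Tempone [6] obtained $\varepsilon^{-2}\log^2(1/\varepsilon)$ assuming variance rates that have not been proved in general (see [2]).
- **Separated interaction.** When the law enters only through $\mathbb E R(X_t)$ for a fixed function $R$, costs close to $\varepsilon^{-2}$ are known [2, 12, 14].
- **Ordinary SDEs.** Giles's multilevel Euler method [5] costs $\varepsilon^{-2}\log^2(1/\varepsilon)$. For path-dependent functionals and a different cost model, Creutzig, Dereich, Müller-Gronbach and Ritter [3] proved that multilevel methods are optimal up to logarithms.

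I know of no earlier lower bound for these classes that exceeds the Monte Carlo order $\varepsilon^{-2}$.

### 1.3 New results

**Theorem 1.** As $\varepsilon\to0$, with absolute implied constants:

(a) $n_{\rm weak}(\varepsilon,\mathcal M)\asymp n_{\rm strong}(\varepsilon,\mathcal M)\asymp\varepsilon^{-2}\log^4(1/\varepsilon)$;

(b) $n_{\rm weak}(\varepsilon,\mathcal M_{\rm drift})\asymp n_{\rm strong}(\varepsilon,\mathcal M_{\rm drift})\asymp\varepsilon^{-2}\log^2(1/\varepsilon)$;

(c) $n_{\rm weak}(\varepsilon,\mathcal M_{\rm smooth})\asymp\varepsilon^{-2}\log^2(1/\varepsilon)$;

(d) $n_{\rm weak}(\varepsilon,\mathcal M_{\rm sde})\asymp\varepsilon^{-2}\log^2(1/\varepsilon)$.

Thus dependence of the noise on the law costs exactly a factor $\log^2(1/\varepsilon)$. By (c), no higher-order scheme achieves dimension-free cost $O(\varepsilon^{-2})$ for Lipschitz observables.

The upper bounds hold for the more general equation
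$$
dX_t=[b_0(X_t)+B(A_t)]\,dt+\Sigma(A_t)\,dW_t,\qquad A_t=\int K(t,X_t,y)\,\mu_t^{\otimes r}(dy),\tag{2}
$$
where $K$ takes values in any Euclidean space. Assume the following, for some $\Lambda\ge1$ and $\alpha\ge0$.

- $B$ and $\Sigma$ are Lipschitz, and $K$ is Lipschitz in $(x,y)$ and $\frac12$-Hölder in $t$, all with constant $\Lambda$.
- $\langle x-x',b_0(x)-b_0(x')\rangle\le\Lambda|x-x'|^2$ and $|b_0(x)-b_0(x')|\le\Lambda(1+|x|^\alpha+|x'|^\alpha)|x-x'|$.
- The values of $b_0,B,\Sigma,K$ at the origin are bounded by $\Lambda$.
- $\mathbb E|\xi|^p\le\Lambda$, where $p=4\alpha+4$.

In the next theorem, *work* counts function evaluations, draws of $\xi$ and of Brownian increments, and elementary vector and matrix operations.

**Theorem 2.** There is $C=C(\Lambda,\alpha,r)$, independent of all dimensions, such that for $\varepsilon\le1/2$ the algorithm of Section 2 has the following properties.

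(i) With work $C\varepsilon^{-2}\log^4(1/\varepsilon)$ it estimates $\mathbb Ef(X_1)$, for any given 1-Lipschitz $f$, with root-mean-square error at most $\varepsilon$.

(ii) After this computation, for each new independent $(\xi,W)$, further work $C\varepsilon^{-2}\log^2(1/\varepsilon)$ gives the grid values of a process $\hat X$ with $\mathbb E\sup_{t\le1}|\hat X_t-X_t|^2\le\varepsilon^2$.

(iii) Suppose $K$ is independent of $t$, and $DK$ is $\Lambda$-Lipschitz and can be evaluated. Then the two bounds improve to $C\varepsilon^{-2}\log^2(1/\varepsilon)$ and $C\varepsilon^{-2}$.

Equation (1) is the case $b_0=0$, $\alpha=0$, $r=1$, $K=(b,\sigma)$.

Theorem 2 solves the problem posed in [10]. There the initial value and the coefficients at the origin may have size $R=cd^c$. Apply the theorem to $X/R$, which has the same Lipschitz constants, with tolerance $\varepsilon/R$.

Part (iii) covers all five examples of [1]. Their $b_0$ is cubic, and the entries of $K$ are among $x$, $y$, $\sin(x-y)$, $\sin(y_1+y_2)$, $g(y)$ and $g(y)^2$, where $g(y)=y/(1+y^2)$. In the fifth example one clips the arguments of $\Sigma$ to their bounded range.

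**Scope.** The lower bounds use random initial values, degenerate noise and dimension polynomial in $1/\varepsilon$. They say nothing about a fixed dimension. Those in (a) and (d) also use the Hölder dependence on time. For time-independent Lipschitz kernels with law-dependent noise, the proofs place the exponent of the logarithm between 2 and 4, and I do not determine it.

**Sources of ideas.** Multilevel telescoping is due to Heinrich [7] and Giles [5]. Tying the Picard index to the level is the multilevel Picard idea used in [9, 10]. Storing particles between Picard iterations appears in [14], and level-dependent time grids for the mean field appear in [2, 12]. The taming follows [8, 13], and the smooth version uses the Milstein expansion of [1]. Hiding an instance by a random embedding is a standard device in optimization lower bounds [16].

## 2. The algorithm

A *seed* is a copy $\omega$ of $(\xi,W)$, and $X(\omega)$ is the exact solution it drives. Put $t_j=2^{-j}\lfloor2^jt\rfloor$. For $0\le j<\ell$ let
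$$
N_{\ell,j}=\min\{\ell,(j+1)^2\}\,2^{\ell-j}.
$$
These numbers satisfy
$$
\sum_{j<\ell}\frac{2^{-j}}{N_{\ell,j}}\le3\cdot2^{-\ell},\qquad \sum_{j<\ell}N_{\ell,j}^{-1/2}\le3,\tag{3}
$$
$$
\sum_{j<\ell}N_{\ell,j}2^j\le\ell^22^\ell,\qquad \sum_{j<\ell}N_{\ell,j}2^{j/2}\le C2^\ell.\tag{4}
$$
*Pool* $\ell$ consists of $r$-tuples of seeds $\omega^{\ell,j,i}$, for $0\le j<\ell$ and $1\le i\le N_{\ell,j}$. All seeds in all pools are independent.

We define maps $\omega\mapsto(X^\ell(\omega),M^\ell(\omega))$ recursively. The map of level $\ell$ depends only on pools $1,\dots,\ell$. Start with $X^0_t=\xi$ and $M^0=0$. For a seed $\omega$ and an $r$-tuple $\omega'$, write
$$
\mathbf X^j=\big(X^j(\omega),X^j(\omega'_1),\dots,X^j(\omega'_r)\big),
$$
and define $\mathbf M^j$ and $\mathbf X$ in the same way. Put $\kappa_{-1}=0$.

**Lipschitz version.** Set
$$
\kappa_j(t)=K(t_j,\mathbf X^j_{t_j}),\qquad \Delta_j(t;\omega,\omega')=\kappa_j(t)-\kappa_{j-1}(t).
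$$

**Smooth version**, for part (iii). With $\hat t=t_{\lfloor j/2\rfloor}$, set
$$
\kappa_j(t)=K(\mathbf X^j_{\hat t})+DK(\mathbf X^j_{\hat t})\,(\mathbf M^j_{t_j}-\mathbf M^j_{\hat t}).
$$
Obtain $\Delta_j(t;\omega,\omega')$ from $\kappa_j(t)-\kappa_{j-1}(t)$ by stopping the martingales belonging to $\omega'$ at time $t_{\lfloor j/2\rfloor}$, in both terms. Equivalently, average $\kappa_j(t)-\kappa_{j-1}(t)$ over the Brownian increments of $\omega'$ after that time.

**Recursion.** In both versions put $b_0^\ell=b_0/(1+2^{-\ell/2}|b_0|)$ and
$$
A^\ell_t(\omega)=\sum_{j<\ell}\frac1{N_{\ell,j}}\sum_{i=1}^{N_{\ell,j}}\Delta_j(t;\omega,\omega^{\ell,j,i}),\tag{5}
$$
$$
M^\ell_t=\int_0^t\Sigma(A^\ell_s)\,dW_s,\qquad
X^\ell_t=\xi+\int_0^t\big[b_0^\ell(X^\ell_{s_\ell})+B(A^\ell_s)\big]\,ds+M^\ell_t.\tag{6}
$$
We regard the pools as known at time zero. The integrands are then adapted and constant on dyadic cells of length $2^{-\ell}$, so (6) is an explicit scheme using only Brownian increments.

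**Output.** Fix a top level $L$. The strong approximation is $\hat X=X^L$. With $f_j=f(X^j_1)$ and $f_{-1}=0$, the weak approximation is
$$
\hat J=\sum_{j=0}^L\frac1{N_{L+1,j}}\sum_i(f_j-f_{j-1})(\omega_1^{L+1,j,i}).\tag{7}
$$

The paths of each pool member are computed once and stored, so the cost does not compound across Picard iterations. Pool $\ell$ is evaluated only along paths of levels below $\ell$, which are independent of it. This removes any need for estimates uniform in the space variable, and hence any dependence on the dimension.

## 3. Upper bounds

Constants $C$ in this section depend only on $\Lambda,\alpha,r$. We use the Burkholder–Davis–Gundy (BDG) and Marcinkiewicz–Zygmund inequalities for Hilbert-space-valued variables. Their constants do not depend on the dimension.

We also use [4, Theorem 3.3]. It gives a unique strong solution with $\mathbb E\sup_t|X_t|^p<\infty$ under these conditions: $\xi\in L^p$; the drift is one-sided Lipschitz and polynomially locally Lipschitz in the state; the diffusion is Lipschitz in the state; and both are $W_2$-Lipschitz in the law. All of them hold for (2).

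Our assumptions give
$$
\langle x,b_0(x)\rangle\le C(1+|x|^2),\quad |b_0(x)|\le C(1+|x|^{\alpha+1}),\quad \|A_t\|_p\le C(1+\|X_t\|_p).
$$
By Itô's formula and Gronwall's lemma, $\|X_t\|_p\le C$. It follows that $\mathbb E\sup_t|X_t|^2\le C$ and $\|X_t-X_s\|_2\le C|t-s|^{1/2}$.

From now on $\omega$ and $\omega'$ are independent of each other and of the pools, and $\mathbb E'$ integrates over $\omega'$ only. In both versions, by Jensen's inequality in the smooth one,
$$
\mathbb E'\Delta_j=\mathbb E'(\kappa_j-\kappa_{j-1}),\qquad \|\Delta_j(t)\|_q\le\|\kappa_j(t)-\kappa_{j-1}(t)\|_q\quad(1\le q\le p).
$$
Telescoping gives the basic property of the scheme:

> **(P)** Given $\omega$ and pools $1,\dots,\ell-1$, the summands in (5) are independent, and the conditional mean of $A^\ell_t$ is $\mathbb E'\kappa_{\ell-1}(t)$.

**Lemma 3.** Uniformly in $\ell$ and $t$, we have $\|X^\ell_t\|_p+\|A^\ell_t\|_p\le C$. The drift in (6) is bounded by $C$ in $L^4$, and $\|X^\ell_t-X^\ell_s\|_4\le C|t-s|^{1/2}$.

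*Proof.* Fix $L$ and put
$$
F(t)=1+\max_{j\le L}\,\sup_{s\le t}\,\mathbb E\big(|X^j_s|^p+|M^j_s|^p\big).
$$
This is finite by induction on the level, because each $b_0^\ell$ is bounded. In both versions $\|\kappa_j(t)\|_p\le CF(t)^{1/p}$. By (P), the Marcinkiewicz–Zygmund inequality and (3), for $1\le\ell\le L$,
$$
\|A^\ell_t\|_p\le\|\kappa_{\ell-1}(t)\|_p+C\sum_{j<\ell}N_{\ell,j}^{-1/2}\|\Delta_j(t)\|_p\le CF(t)^{1/p}.\tag{8}
$$
Since $|b_0^\ell|\le2^{\ell/2}$, one step of (6) gives
$$
2^{\ell/2}\|X^\ell_t-X^\ell_{t_\ell}\|_p\le C(1+\|A^\ell_t\|_p)\le CF(t)^{1/p}.
$$
Moreover,
$$
\langle X^\ell_t,b_0^\ell(X^\ell_{t_\ell})\rangle\le C(1+|X^\ell_{t_\ell}|^2)+2^{\ell/2}|X^\ell_t-X^\ell_{t_\ell}|.
$$
Apply Itô's formula to $|X^\ell_t|^p$, localize, and use these estimates with Young's inequality. This yields $\mathbb E|X^\ell_t|^p\le C+C\int_0^tF(s)\,ds$. BDG and (8) give the same bound for $\mathbb E|M^\ell_t|^p$. Gronwall's lemma gives $F(1)\le C$, independently of $L$.

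The remaining assertions follow from (8), BDG and $p=4(\alpha+1)$. ∎

**Lemma 4.** $\mathbb E\sup_{t\le1}|X^\ell_t-X_t|^2\le C2^{-\ell}$.

*Proof.* Put
$$
e_j(t)=\mathbb E\sup_{s\le t}|X^j_s-X_s|^2,\qquad \Phi(t)=1+\max_{j\le L}2^je_j(t)<\infty.
$$
Let $\kappa(t)=K(t,\mathbf X_t)$, so that $A_t=\mathbb E'\kappa(t)$. We claim that
$$
\mathbb E|\kappa_j(t)-\kappa(t)|^2+\mathbb E|\Delta_j(t)|^2\le C2^{-j}\Phi(t),\qquad 0\le j\le L.\tag{9}
$$
In the Lipschitz version the first term is at most $C(2^{-j}+e_j(t))$, by the regularity of $K$ and the time regularity of $X$.

In the smooth version, Taylor's formula bounds $|\kappa_j(t)-K(\mathbf X^j_{t_j})|$ by $C|\mathbf X^j_{t_j}-\mathbf X^j_{\hat t}|^2$ plus $C$ times the norm of the drift increment over $[\hat t,t_j]$. By Lemma 3, both have $L^2$ norm at most $C(t_j-\hat t)\le C2^{-j/2}$. So the first term obeys the same bound.

The bound on $\Delta_j$ follows by the triangle inequality for $j\ge1$, and from $\|\kappa_0(t)\|_2\le C$ for $j=0$. This proves (9).

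By (P), (9) and (3),
$$
\mathbb E|A^\ell_t-A_t|^2\le\mathbb E|\kappa_{\ell-1}(t)-\kappa(t)|^2+\sum_{j<\ell}\frac{\mathbb E|\Delta_j(t)|^2}{N_{\ell,j}}\le C2^{-\ell}\Phi(t).\tag{10}
$$

Let $R_t=b_0^\ell(X^\ell_{t_\ell})-b_0(X^\ell_t)$. Then
$$
|R_t|\le2^{-\ell/2}|b_0(X^\ell_{t_\ell})|^2+\Lambda\big(1+|X^\ell_t|^\alpha+|X^\ell_{t_\ell}|^\alpha\big)|X^\ell_t-X^\ell_{t_\ell}|,
$$
so $\mathbb E|R_t|^2\le C2^{-\ell}$ by Lemma 3. For $Y=X^\ell-X$, Itô's formula and the one-sided Lipschitz condition give
$$
|Y_t|^2\le C\int_0^t\big(|Y_s|^2+|R_s|^2+|A^\ell_s-A_s|^2\big)ds+2\int_0^t\big\langle Y_s,(\Sigma(A^\ell_s)-\Sigma(A_s))\,dW_s\big\rangle.
$$
By BDG and Young's inequality, the expected supremum of the last term is at most $\frac12e_\ell(t)+C\int_0^t\mathbb E|A^\ell_s-A_s|^2ds$. With (10), this gives $2^\ell e_\ell(t)\le C\int_0^t\Phi(s)\,ds$ for $1\le\ell\le L$.

Since $e_0\le C$, we obtain $\Phi(t)\le C+C\int_0^t\Phi(s)\,ds$. Hence $\Phi(1)\le C$, independently of $L$. ∎

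### Proof of Theorem 2

*Error.* Given pools $1,\dots,L$, the summands of (7) are independent. The conditional mean of $\hat J$ is that of $f(X^L_1)$. Lemma 4 and (3) give
$$
\mathbb E|\hat J-\mathbb Ef(X_1)|^2\le C2^{-L}+C\sum_{j\le L}\frac{2^{-j}}{N_{L+1,j}}\le C2^{-L}.
$$
So both errors are at most $\varepsilon$ for a suitable $L$ with $2^L\asymp\varepsilon^{-2}$.

*Work.* Let $c_\ell$ be the work needed to run one seed through levels $0,\dots,\ell$, once the paths of pools $1,\dots,\ell$ are stored.

In the Lipschitz version, $\Delta_j$ is constant on cells of length $2^{-j}$. Average over $i$ first, and then add the levels from coarse to fine. Level $\ell$ takes work at most $C\sum_{j<\ell}N_{\ell,j}2^j$. By (4), $c_\ell\le C(1+\ell^2)2^\ell$.

In the smooth version, consider a cell of length $2^{-\lfloor j/2\rfloor}$. On it, $\Delta_j(t)$ is an affine function of $(M^j_{t_j}(\omega),M^{j-1}_{t_{j-1}}(\omega))$ whose coefficients do not depend on $t$. This is the purpose of stopping the other martingales. Average these coefficients over $i$ once per cell, and then evaluate the averaged function on the grid of level $j$. Level $\ell$ takes work at most $C\sum_{j<\ell}(N_{\ell,j}2^{j/2}+2^j)$. By (4), $c_\ell\le C2^\ell$.

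A new path takes work $c_L$. Building the pools in increasing order and evaluating (7) takes work at most
$$
C\sum_{\ell\le L+1}\ \sum_{j<\ell}N_{\ell,j}\,c_j.
$$
By (4), this is $O(L^42^L)$ in the Lipschitz version and $O(L^22^L)$ in the smooth version. ∎

This proves the upper bounds in Theorem 1(a) and (c).

### The upper bounds in Theorem 1(b) and (d)

Suppose $\sigma=\sigma(t,x)$. Take $r=1$, $K=b$ and the Lipschitz version of $\kappa_j$ and $\Delta_j$. Give each pool member an independent uniform time $\tau^{\ell,j,i}\in[0,1]$. Replace (5) and (6) by
$$
D^\ell_t=\sum_{j<\ell}\frac1{N_{\ell,j}}\sum_i\mathbf 1_{\{\tau^{\ell,j,i}\le t\}}\,\Delta_j(\tau^{\ell,j,i};\omega,\omega^{\ell,j,i}),
$$
$$
X^\ell_t=\xi+D^\ell_t+\int_0^t\sigma(s_{\ell-1},X^{\ell-1}_{s_{\ell-1}})\,dW_s.
$$
These processes are adapted and square integrable.

Now let $e_j(t)=\sup_{s\le t}\mathbb E|X^j_s-X_s|^2$, and define $\Phi$ as before. Estimate (9) holds with the same proof. Given $\omega$ and the earlier pools, the summands of $D^\ell_t$ are independent and its mean is $\int_0^t\mathbb E'\kappa_{\ell-1}(s)\,ds$. Therefore
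$$
\mathbb E\Big|D^\ell_t-\int_0^tA_s\,ds\Big|^2\le\int_0^t\Big(\mathbb E|\kappa_{\ell-1}-\kappa|^2+\sum_{j<\ell}\frac{\mathbb E|\Delta_j|^2}{N_{\ell,j}}\Big)ds\le C2^{-\ell}\int_0^t\Phi(s)\,ds.
$$
Itô's isometry gives the same bound for the error in the stochastic integral. Gronwall's lemma again gives $\Phi(1)\le C$, and (7) again has mean-square error at most $C2^{-L}$.

Each pool member now requires at most two evaluations of $b$ per path. Hence $c_\ell\le C2^\ell$ by (4), and the total work is $O(L^22^L)$. This proves the upper bound in (b), and so recovers Giles's bound in (d). ∎

## 4. Lower bounds

We construct equations with many particle labels. For each label, $f$ carries one hidden sign at each of about $\log(1/\varepsilon)$ distance scales. To read a sign, an algorithm must find a point sufficiently close to a typical terminal state. Lemma 5 bounds how many coefficient evaluations this takes. Section 4.3 then shows that the information gained is proportional to the number of evaluations, however they are divided among the scales.

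### 4.1 A geometric lemma

There are three cases. Case I treats $\mathcal M_{\rm sde}$, Case II treats $\mathcal M_{\rm drift}$ and $\mathcal M_{\rm smooth}$, and Case III treats $\mathcal M$. Put $\nu=0$ in Cases I and II, and $\nu=1$ in Case III. For $k\ge12$ let
$$
\delta_k=k^\nu2^{-k/2}/4000,\qquad\text{so that}\quad\delta_{k+1}\le\tfrac45\delta_k.
$$
Fix integers $L\ge24$ and $U\ge4\delta_L^{-2}$. Let $e_0,\dots,e_U$ be the standard basis of $\mathbb R^{1+U}$. Put $\bar e=e_0+U^{-1}\sum_{v=1}^Ue_v$, so that $|\bar e-e_0|\le\delta_L/2$.

Let $\mathcal E\subset L^2[0,1]$ be the space of mean-zero step functions on the grid of mesh $2^{-L-3}$. The Haar functions $\psi_I$, for dyadic intervals with $|I|=2^{-j}$ and $0\le j\le L+2$, form an orthonormal basis of $\mathcal E$. Write $a_I=\langle a,\psi_I\rangle$.

Let $\gamma(t)$ be the orthogonal projection of $\mathbf 1_{[0,t]}$ onto $\mathcal E$. Then $\gamma(0)=\gamma(1)=0$ and $|\gamma(t)-\gamma(s)|\le|t-s|^{1/2}$. Each $\gamma(t)$ is a step function with at most two jumps.

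Let $\mathcal T$ be the set of $a\in\mathcal E$ with $|a|\le2$ such that, on every level $6\le j\le L+2$, at least three quarters of the coefficients satisfy $|a_I|\ge|I|/30$. Then
$$
\mathbb P\Big(\int_0^1\gamma\,dW\in\mathcal T\Big)\ge\tfrac12\tag{11}
$$
for a scalar Brownian motion $W$.

To see this, let $a=\int_0^1\gamma\,dW$. The function $t\mapsto\langle\gamma(t),\psi_I\rangle$ is a tent supported on $I$, with squared $L^2$ norm $|I|^2/12$. So the coefficients $a_I$ on one level are independent Gaussians, and each is smaller than $|I|/30$ in absolute value with probability less than $1/8$. By Chebyshev's inequality, level $j$ fails with probability at most $8\cdot2^{-j}$. These probabilities sum to at most $1/4$. Finally, $\mathbb E|a|^2\le1/2$ gives $\mathbb P(|a|>2)\le1/8$.

Fix a smooth function $\phi$ with integral one and compact support in $(0,1)$. Define a Euclidean space $H$, curves $g_v:[0,1]\to H$ for $1\le v\le U$, a random vector $\zeta$ and a set $S$ by the following table, where $\bar g=U^{-1}\sum_vg_v$.

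| Case | $H$ | $g_v(t)$ | $\zeta$ | $S$ |
|---|---|---|---|---|
| I | $\mathcal E$ | $\gamma(t)$ | $\int_0^1\bar g\,dW$ | $\mathcal T$ |
| II | $\mathbb R^{1+U}$ | $\phi(t)(e_0+e_v)$ | $\int_0^1\bar g\,dt$ | $\{\bar e\}$ |
| III | $\mathcal E\otimes\mathbb R^{1+U}$ | $\gamma(t)\otimes(e_0+e_v)$ | $\int_0^1\bar g\,dW$ | $\{a\otimes\bar e:a\in\mathcal T\}$ |

In each case $\mathbb P(\zeta\in S)\ge1/2$, and $S$ lies in the ball of radius 3. We extend the curves by zero outside $[0,1]$. They are bounded and $\frac12$-Hölder with absolute constants.

**Lemma 5.** Let $12\le k\le L$, and let $V$ be spanned by at most $2^k$ vectors of the form $g_v(t)$. Then $\operatorname{dist}(S,V)\ge2\delta_k$.

*Proof.* **Case I.** Let $a\in\mathcal T$. The spanning functions have at most $2^{k+1}$ jumps in total. On level $k+2$, at least $3\cdot2^k$ intervals satisfy $|a_I|\ge2^{-k-2}/30$. At least $2^k$ of them have no jump in their interior, so their Haar functions are orthogonal to $V$. Hence $\operatorname{dist}(a,V)\ge2^{-k/2}/120$.

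**Case II.** Let $Q$ be the set of indices $v$ that occur. The vector $e_0-\sum_{v\in Q}e_v$ is orthogonal to $V$. Hence $\operatorname{dist}(e_0,V)\ge(1+2^k)^{-1/2}\ge3\delta_k$. Now use $|\bar e-e_0|\le\delta_k$.

**Case III.** Let $a\in\mathcal T$ and set
$$
h=\sum_{j=6}^{k-1}\ \sum_{|I|=2^{-j}}\operatorname{sgn}(a_I)\,\psi_I.
$$
Then $|h|^2\le2^k$ and $\langle h,a\rangle\ge(k-6)/40\ge k/80$. The level-$j$ part of $h$ is bounded by $2^{j/2}$, and its primitive is bounded by $2^{-j/2}/2$. Therefore
$$
\Big|\int_s^th\Big|\le\sum_{j\ge0}\min\{2^{j/2}|t-s|,\,2^{-j/2}\}\le7|t-s|^{1/2}.\tag{12}
$$

Suppose $n_v$ of the spanning vectors have index $v$. If $n_v\ge1$, the jumps of the corresponding functions $\gamma(t)$ divide $[0,1]$ into at most $3n_v$ intervals. Let $h_v\in\mathcal E$ be obtained by averaging $h$ over each of these intervals. Then $h-h_v$ is orthogonal to those functions $\gamma(t)$. By (12), each interval contributes at most 49 to $|h_v|^2$, so $|h_v|^2\le147n_v$. If $n_v=0$, put $h_v=0$.

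The vector
$$
\lambda=h\otimes e_0-\sum_vh_v\otimes e_v
$$
is orthogonal to $V$, and $|\lambda|^2\le148\cdot2^k$. Hence
$$
\operatorname{dist}(a\otimes e_0,V)\ge\frac{\langle h,a\rangle}{|\lambda|}\ge\frac{k2^{-k/2}}{1040}\ge3\delta_k.
$$
Finally, $|a\otimes(\bar e-e_0)|\le\delta_L\le\delta_k$. ∎

### 4.2 The random instance

Put $n=2^L$, and $\beta_k=2^{(k-L)/2}/10$ for $12\le k\le L$. All sums over $k$ below run over this range.

Choose a uniform sign $\vartheta\in\{\pm1\}$. Given $\vartheta$, choose independent signs $\theta_{uk}$ with mean $\vartheta\beta_k$, for $1\le u\le U$. Independently, choose independent matrices $G_u:H\to\mathbb R^q$ with i.i.d. $N(0,1/q)$ entries.

Call $G=(G_u)$ *good* if $\|G_u^{\mathsf T}G_u-\mathrm{Id}\|_{\rm op}\le\delta_{L+1}/3$ for all $u$. In that case $\|G_u\|_{\rm op}\le2$. Since $\mathbb E|G_u^{\mathsf T}G_u-\mathrm{Id}|^2\le2(\dim H)^2/q$,
$$
\mathbb P(G\text{ is not good})\le\frac{18\,U(\dim H)^2}{q\,\delta_{L+1}^2}.\tag{13}
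$$

The state is $x=(x',z,w)\in\mathbb R^{1+U}\times\mathbb R^q\times\mathbb R$, and $m=1$. The initial value is $(e_u,0,0)$, where the *label* $u$ is uniform on $\{1,\dots,U\}$.

Fix a smooth $\chi:\mathbb R\to[0,1]$ with $\chi(0)=1$ and $\chi=0$ on $[1/4,\infty)$. Define
$$
\chi_u(x)=\chi(|x'-e_u|^2),\qquad\rho(s)=\min\{1,(7-s)_+\},\qquad\varphi_k(s)=\big(\delta_k-\max\{s,\delta_{k+1}\}\big)_+.
$$
For a small absolute constant $c\in(0,1)$, set
$$
\Gamma(t,x,y)=c\sum_{u,v}\chi_u(x)\chi_v(y)\,G_ug_v(2t),
$$
$$
f(x)=c^2\sum_u\chi_u(x)\,\rho(|z|/c)\sum_k\theta_{uk}\,\varphi_k\big(\operatorname{dist}(G_u^{\mathsf T}z/c,\,S)\big).\tag{14}
$$
In Case I use instead $\Gamma=c\sum_u\chi_u(x)G_u\gamma(2t)$, which does not depend on $y$.

The kernels of the equation are as follows, with all unlisted components zero.

- In Cases I and III, the $z$-component has diffusion kernel $\sqrt2\,\Gamma$.
- In Case II, the $z$-component has drift kernel $2\Gamma$.
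- For the strong problem only (Cases II and III), the $w$-component has drift kernel $2\phi(2t-1)f(y)$.

**The instance lies in the required class when $G$ is good.** The $\chi_u$ have disjoint supports. Thus $\sum_u\chi_u\le1$ and $\sum_u|\chi_u(x)-\chi_u(\tilde x)|\le C|x-\tilde x|$, with $C$ absolute. The $\varphi_k$ vary on non-overlapping intervals, so $\sum_k\theta_{uk}\varphi_k$ is 1-Lipschitz and bounded by 1. Consequently $f$ and all kernels have supremum norms, Lipschitz constants and time-Hölder constants at most $Cc$. Fix $c$ with $Cc\le1$.

In Case II we may replace $t$ by an additional state coordinate that starts at 0 and has drift 1. The equation becomes time-independent. For the weak problem its kernel is then smooth, with second derivative at most $Cc$ in operator norm. So it lies in $\mathcal M_{\rm smooth}$ once $c$ is small enough.

**The solution determines $\vartheta$.** Let $G$ be good. Labels do not move. For $t\ge1/2$, the $z$-component of a particle with label $u$ equals $cG_u\zeta$, where $\zeta$ is formed with the Brownian motion $\sqrt2W_{\cdot/2}$.

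Put $J=\mathbb Ef(X_1)$, the expectation being taken with the instance fixed. In the strong problem, the $w$-component of $X_1$ equals $J$. So in either problem the algorithm supplies an estimate $\hat J$ of $J$.

If $\zeta\in S$, then $|G_u\zeta|\le6$ and $\operatorname{dist}(G_u^{\mathsf T}G_u\zeta,S)\le\delta_{L+1}$. In (14) we then have $\rho=1$ and $\varphi_k=\delta_k-\delta_{k+1}\ge\delta_k/5$. Since $\rho\varphi_k\ge0$ always, and $\mathbb P(\zeta\in S)\ge1/2$,
$$
J=\frac{c^2}U\sum_{u,k}\pi_{uk}\theta_{uk},\qquad\delta_k/10\le\pi_{uk}\le\delta_k,
$$
where the weights $\pi_{uk}$ depend only on $G$. Define
$$
\eta_L=\frac{c^2}{20}\sum_k\beta_k\delta_k\asymp2^{-L/2}L^{\nu+1}.\tag{15}
$$
Given $G$ and $\vartheta$, the variable $\vartheta J$ has mean at least $2\eta_L$ and variance at most $1/U$. We take $U\ge100\eta_L^{-2}$, which is possible because $\eta_L$ does not depend on $U$. Then
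$$
\mathbb P(G\text{ is good and }\vartheta J<\eta_L)\le1/100.\tag{16}
$$

### 4.3 Few evaluations cannot determine $\vartheta$

Fix an algorithm and cut it off after $n$ evaluations. We simulate it using two kinds of queries to $G$:

1. a *forward query* returns $G_ug_v(t)$;
2. a *backward query* returns $G_u^{\mathsf T}\tilde z$, for a vector with $|\tilde z|\le7$.

Because the supports of the $\chi_u$ are disjoint, one forward query determines $\Gamma$ at any given point. In Case II one forward query gives $G_u(e_0+e_v)$, and so also determines the derivative of $\Gamma$ there.

Let $n_u$ be the number of forward queries made so far with label $u$. Let $V_u$ be the span of the corresponding vectors $g_v(t)$.

When a value $f(x)$ is needed, directly or inside the drift, the simulation proceeds as follows. If $|z|>7c$ or all $\chi_u(x)$ vanish, it returns 0. Otherwise it makes the backward query $G_u^{\mathsf T}z/c$ for the unique relevant $u$. It then evaluates (14) **keeping only the terms with $2^k<n_u$**.

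The simulation makes at most $n$ queries of each kind. It is defined for every $G$, good or not.

**Lemma 6.** The simulated and true runs agree, except with probability at most $49\,n\dim H/(q\delta_L^2)$.

*Proof.* Condition on $\vartheta$, on $\theta$ and on the algorithm's randomness, including $(\xi,W)$ in the strong problem. Each query of the simulation is then a linear measurement of $G$, chosen as a function of the earlier answers.

At any stage, let $P_u$ be the orthogonal projection onto $V_u$. Let $Q_u$ be the orthogonal projection onto the span of the earlier backward query vectors with label $u$. The component of $G_u$ orthogonal to all measurements made so far is $(\mathrm{Id}-Q_u)G_u(\mathrm{Id}-P_u)$. Orthogonal components of an isotropic Gaussian are independent. So, by induction over the queries, this component is conditionally distributed as $(\mathrm{Id}-Q_u)G'(\mathrm{Id}-P_u)$, with $G'$ a fresh copy of $G_u$.

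Consider the $i$-th backward query $(u,\tilde z)$. Let $o_i$ be $(\mathrm{Id}-Q_u)\tilde z$ normalized to unit length, or 0 if that vector vanishes. Put
$$
r_i=|(\mathrm{Id}-P_u)G_u^{\mathsf T}o_i|,
$$
with the projections taken just before the query. The previous paragraph gives $\mathbb Er_i^2\le\dim H/q$.

The vector $\tilde z$ is a combination of the nonzero $o_{i'}$ with $i'\le i$ and label $u$. These are orthonormal, so the coefficient vector has norm at most 7. Since $V_u$ only grows,
$$
\operatorname{dist}(G_u^{\mathsf T}\tilde z,V_u)\le7\Big(\sum_{i'}r_{i'}^2\Big)^{1/2}.
$$
By Markov's inequality, outside an event of the stated probability, this is at most $\delta_L$ for all backward queries simultaneously.

Outside that event, consider an omitted term, so that $n_u\le2^k$. Lemma 5 gives
$$
\operatorname{dist}(G_u^{\mathsf T}\tilde z,S)\ge2\delta_k-\delta_L\ge\delta_k.
$$
The omitted term is therefore zero. Every simulated answer is correct, and the two runs coincide. ∎

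**Lemma 7.** Any guess of $\vartheta$ based on the simulated run is correct with probability at most $0.6$.

*Proof.* Condition on $G$ and on the algorithm's randomness, which are independent of $(\vartheta,\theta)$. The simulation is then a decision tree that reads some of the signs $\theta_{uk}$. The Kullback–Leibler divergence between the laws of $\theta_{uk}$ under $\vartheta=1$ and $\vartheta=-1$ is
$$
\beta_k\log\frac{1+\beta_k}{1-\beta_k}\le4\beta_k^2=\frac{4\cdot2^k}{100\,n}.
$$
The sign $\theta_{uk}$ is read only if $2^k<n_u$. Along every branch of the tree,
$$
\sum_u\ \sum_{k:\,2^k<n_u}2^k\le2\sum_un_u\le2n.
$$
By the chain rule, the divergence between the two laws of the run is at most $8/100$. By Pinsker's inequality, their total variation distance is at most $0.2$. The success probability is thus at most $(1+0.2)/2$. ∎

### 4.4 Proof of the lower bounds in Theorem 1

Choose $q$ so large that the probabilities in (13) and Lemma 6 are at most $1/100$. All of $U$, $\dim H$ and $q$ can be taken polynomial in $n$.

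Suppose an algorithm has cost at most $n/100$ and root-mean-square error at most $\eta_L/10$ throughout the class. Each of the following events has probability at most $1/100$:

- $G$ is not good, by (13);
- $G$ is good and $\vartheta J<\eta_L$, by (16);
- $G$ is good and $|\hat J-J|\ge\eta_L$, by Chebyshev's inequality;
- $G$ is good and the algorithm makes more than $n$ evaluations, by Markov's inequality;
- the simulated and true runs differ, by Lemma 6.

Outside these events, the sign of the simulated output equals $\vartheta$. This has probability at least $0.95$, contradicting Lemma 7.

The complexity is therefore at least $2^L/100$ whenever $\varepsilon\le\eta_L/10$. For small $\varepsilon$, take the largest such $L$. Then $\eta_{L+1}<10\varepsilon$, and (15) gives $2^L\gtrsim\varepsilon^{-2}L^{2\nu+2}$. In particular $L\gtrsim\log(1/\varepsilon)$. So the complexity is at least a constant multiple of
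$$
\varepsilon^{-2}\log^{2\nu+2}(1/\varepsilon).
$$
Case III gives (a), Case II gives (b) and (c), and Case I gives (d). Together with Section 3, this proves Theorem 1. ∎

## References

1. J. Bao, C. Reisinger, P. Ren, W. Stockinger, *First order convergence of Milstein schemes for McKean–Vlasov equations and interacting particle systems*, arXiv:2004.03325.
2. A. Bouillon, G. Samaey, *Convergence of a single-ensemble multilevel scheme for McKean–Vlasov SDEs*, arXiv:2609.10000.
3. J. Creutzig, S. Dereich, T. Müller-Gronbach, K. Ritter, *Infinite-dimensional quadrature and approximation of distributions*, Found. Comput. Math. 9 (2009).
4. G. dos Reis, W. Salkeld, J. Tugaut, *Freidlin–Wentzell LDP in path space for McKean–Vlasov equations and the functional iterated logarithm law*, Ann. Appl. Probab. 29 (2019).
5. M. B. Giles, *Multilevel Monte Carlo path simulation*, Oper. Res. 56 (2008).
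6. A.-L. Haji-Ali, R. Tempone, *Multilevel and multi-index Monte Carlo methods for the McKean–Vlasov equation*, arXiv:1610.09934.
7. S. Heinrich, *Multilevel Monte Carlo methods*, Lecture Notes in Comput. Sci. 2179 (2001).
8. M. Hutzenthaler, A. Jentzen, P. E. Kloeden, *Strong convergence of an explicit numerical method for SDEs with nonglobally Lipschitz continuous coefficients*, Ann. Appl. Probab. 22 (2012).
9. M. Hutzenthaler, T. Kruse, T. A. Nguyen, *Multilevel Picard approximations for McKean–Vlasov stochastic differential equations*, arXiv:2103.10870.
10. A. Neufeld, T. A. Nguyen, P. Schmocker, *Multilevel Picard approximations for McKean–Vlasov stochastic differential equations with nonconstant diffusion*, arXiv:2502.03205.
11. A. Neufeld, T. A. Nguyen, P. Schmocker, *Multilevel Picard approximations for McKean–Vlasov stochastic differential equations with jumps*, arXiv:2610.10863.
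12. L. F. Ricketson, *A multilevel Monte Carlo method for a class of McKean–Vlasov processes*, arXiv:1508.02299.
13. S. Sabanis, *A note on tamed Euler approximations*, Electron. Commun. Probab. 18 (2013).
14. Ł. Szpruch, S. Tan, A. Tse, *Iterative particle approximation for McKean–Vlasov SDEs with application to multilevel Monte Carlo estimation*, arXiv:1706.00907.
15. Ł. Szpruch, A. Tse, *Antithetic multilevel sampling method for non-linear functionals of measure*, arXiv:1903.07063.
16. B. Woodworth, N. Srebro, *Tight complexity bounds for optimizing composite objectives*, Advances in Neural Information Processing Systems 29 (2016).
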